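\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\La}{\Lambda_{\mathbf{c}}}

\begin{document}

\begin{abstract}
We consider the set $\La$ of points which follow a prescribed itinerary $\bc$ under the map $e^z$. Horbaczewska, Opoka and Pawelec showed that its Hausdorff dimension never exceeds $1$. We give a short proof of their theorem, based on one elementary estimate of the derivative along an orbit and on the Koebe Distortion Theorem. The argument also applies to $\lambda e^z$ for every $\lambda>\frac1e$.
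\end{abstract}

\title[Dimension of itineraries: a short proof]{A short proof of the dimension bound for itineraries of the exponential map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f(z)=e^z$. The orbits of $f$ are coded by means of the strips
\[P_k=\{z\in\C:(2k-1)\pi<\Im(z)\leqslant(2k+1)\pi\},\qquad k\in\Z.\]
For a sequence of integers $\bc=c_0c_1\ldots$, called an \emph{itinerary}, put
\[\La=\{z\in\C: f^n(z)\in P_{c_n}\text{ for all } n\geqslant 0\}.\]

By a theorem of R.~Devaney and M.~Krych \cite{DK}, $\La\neq\varnothing$ exactly when $\bc$ is \emph{exponentially bounded}, meaning that $2\pi|c_n|\leqslant f^n(x)$ for some real $x$ and all $n$, and in that case $\La$ contains a curve going to infinity. D.~Schleicher and J.~Zimmer \cite{SZ} described such curves, known as hairs, for all maps $\lambda e^z$. The whole of $\La$ can be far from a curve. Indecomposable continua arise from these sets in the work of R.~Devaney \cite{D}, of R.~Devaney and X.~Jarque \cite{DJ}, and of R.~Opoka \cite{RO}.

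Hausdorff dimension does not detect this complexity. \L.~Pawelec and A.~Zdunik \cite{PZ} obtained $\dim_H(\La)\leqslant1$ for bounded $\bc$, and J.~Horbaczewska, R.~Opoka and \L.~Pawelec \cite{HOP} removed the assumption on $\bc$. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[\cite{HOP}]\label{thm:main}
Every itinerary $\bc$ satisfies
\[\dim_H(\La)\leqslant 1.\]
\end{thm}

A curve has dimension at least $1$, so the theorem of Devaney and Krych turns this into an equality.

\begin{cor}[\cite{HOP}]
If $\bc$ is exponentially bounded, then $\dim_H(\La)=1$. Otherwise $\La$ is empty.
\end{cor}

The proof in \cite{HOP} constructs coverings by induction, with separate rules in the left, middle and right parts of the plane. It needs distortion estimates along the orbit of $0$, a study of the sets with a given escape time, an inequality checked numerically, and results of \cite{D,DJ} on bounded orbits. None of these is used here. We first discard the preimages of $\R$, after which $\bc$ determines a single univalent branch of $f^{-n}$ on $\C\setminus\R$. Then we cover each point only at those times $n$ when $|(f^n)'|$ exceeds both $|f^n|$ and a large power of $n$. Lemma~\ref{lem:growth} shows that there are infinitely many such times, and the resulting covering is estimated by one convergent series.

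Some of the ingredients are old. The inequality $|\Im f^n|\leqslant|(f^n)'|$, and the fact that non-real points drift to the right in the strip $|\Im(z)|\leqslant\frac\pi3$ until they leave it, come from M.~Misiurewicz's proof \cite{MIS} that the Julia set of $f$ is $\C$. Formula \eqref{eq:product} below expresses the expansion of the hyperbolic metric by $f$; see \cite{SR,LECH} for arguments of this kind. The exponent $1$ arises because about $T$ pieces of size $1/T$ have to be counted, as in B.~Karpi\'nska's paper \cite{KAR} and in \cite{PZ,HOP}.

We write the proof for $e^z$. Remark~\ref{rem:lambda} lists the changes of constants needed for $\lambda e^z$ with $\lambda>\frac1e$, an extension anticipated in \cite{HOP}.

\section{Definitions and notations}

Throughout, $\N=\{0,1,2,\ldots\}$, $B(a,r)$ is the open disk of radius $r$ about $a$, and $\Omega=\C\setminus\R$. With $\Log$ the principal logarithm, let
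\[L_k(w)=\Log w+2\pi ik\qquad(w\in\Omega,\ k\in\Z).\]
Thus $L_k(w)$ is the only preimage of $w$ in $P_k$. The map $L_k$ is holomorphic and injective, and $L_k(\Omega)\subseteq\Omega$ because $f(\R)\subseteq\R$.

The one external result in the proof of Theorem~\ref{thm:main} is the Koebe Distortion Theorem (see \cite[Theorem~1.3]{POM}), in the following form.

\begin{thm}\label{thm:Koebe}
If $\varphi$ is holomorphic and injective on $B(a,r)$, then $|\varphi'(u)|\leqslant 81\,|\varphi'(v)|$ for all $u,v\in B(a,\frac r2)$.
\end{thm}

\section{Proof of the Main Theorem}

The derivative of $f^n$ has no zeros, so $f^{-n}(\R)$ is a countable union of smooth arcs. Hence $\bigcup_{n\geqslant0}f^{-n}(\R)$ has dimension $1$, and it suffices to bound the dimension of
\[\La^*=\{z\in\La: f^n(z)\notin\R\text{ for all }n\in\N\}.\]

\subsection{Growth of the derivative}

\begin{lem}\label{lem:growth}
Let $p>0$ and let $z$ be a point whose orbit avoids $\R$. Then, for infinitely many $n$,
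\[|(f^n)'(z)|\geqslant\max\{n^p,\,|f^n(z)|\}.\]
\end{lem}

\begin{proof}
Write $f^n(z)=z_n=x_n+iy_n$ and $D_n=|(f^n)'(z)|$, so that
\[x_{n+1}=e^{x_n}\cos y_n,\qquad y_{n+1}=e^{x_n}\sin y_n\neq0,\qquad D_{n+1}=e^{x_n}D_n=|z_{n+1}|D_n.\]
In particular $D_{n+1}/|y_{n+1}|=D_n/|\sin y_n|$, and by induction
\begin{equation}\label{eq:product}
D_n=\frac{|y_n|}{|\sin y_0|}\prod_{j=1}^{n-1}\frac{|y_j|}{|\sin y_j|}\qquad(n\geqslant1).
\end{equation}

Call a time $n\geqslant1$ \emph{low} if $|y_n|\leqslant\frac\pi3$, and \emph{high} otherwise. At a low time $\cos y_n\geqslant\frac12$ and $|\sin y_n|\geqslant\frac12|y_n|$. Since $\frac12e^x\geqslant x+1-\ln2>x+\frac14$, we get
\begin{equation}\label{eq:low}
x_{n+1}>\max\{0,\,x_n+\tfrac14\}\quad\text{and}\quad |y_{n+1}|\geqslant\tfrac12e^{x_n}|y_n|\qquad\text{for low }n.
\end{equation}
If all large times were low, \eqref{eq:low} would give $x_n\to+\infty$ and then $|y_n|\to\infty$, which is absurd. So the high times form an infinite sequence $n_1<n_2<\cdots$. Each factor of the product in \eqref{eq:product} is at least $1$, and it is at least $\frac\pi3$ when $j$ is high. Therefore
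\begin{equation}\label{eq:high}
D_{n_k}\geqslant\left(\tfrac\pi3\right)^k>1.
\end{equation}

It follows that $D_{n_k+1}\geqslant|z_{n_k+1}|$ for every $k$, and it remains to show that $D_{n_k+1}\geqslant(n_k+1)^p$ for infinitely many $k$. Suppose not. Then there is $C\geqslant1$ such that
\begin{equation}\label{eq:contrary}
D_{n_k+1}\leqslant Cn_k^p\qquad\text{for all }k.
\end{equation}
We claim that, for $k\geqslant2$,
\begin{equation}\label{eq:claim}
D_{n_k}\leqslant Cn_k^p\qquad\text{and}\qquad n_k-n_{k-1}\leqslant2+4\ln(Cn_k^p).
\end{equation}
If $n_k=n_{k-1}+1$, this is immediate from \eqref{eq:contrary} for $k-1$. Otherwise, applying \eqref{eq:low} at the low times $n_{k-1}+1,\ldots,n_k-1$ gives
\[x_{n_k}>\tfrac14(n_k-n_{k-1}-2)\geqslant0.\]
Both factors of $e^{x_{n_k}}D_{n_k}=D_{n_k+1}$ then exceed $1$, so by \eqref{eq:contrary} each is at most $Cn_k^p$. This proves the claim.

The first inequality in \eqref{eq:claim}, together with \eqref{eq:high}, shows that $k=O(\ln n_k)$. Summing the second one, we obtain
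\[n_k\leqslant n_1+k\bigl(2+4\ln(Cn_k^p)\bigr)=O\bigl((\ln n_k)^2\bigr),\]
which is impossible as $n_k\to\infty$.
\end{proof}

\subsection{Construction of the covering}

Fix $\delta\in(0,1)$ and put $p=2/\delta$. For $n\geqslant2$ the map
\[g_n=L_{c_0}\circ L_{c_1}\circ\cdots\circ L_{c_{n-1}}\]
is a holomorphic injective branch of $f^{-n}$ on $\Omega$, and $g_n(f^n(z))=z$ for every $z\in\La^*$.

For $\ell\in\{\frac\pi2,\frac\pi4,\frac\pi8,\ldots\}$ and $m\in\N$ consider the four squares
\[Q=\{w\in\C: m\ell\leqslant\pm\Re(w)\leqslant(m+1)\ell,\quad \ell\leqslant\pm(\Im(w)-2\pi c_n)\leqslant2\ell\},\]
where the two signs are chosen independently. As $\ell$ and $m$ vary, these squares cover $P_{c_n}$ except for the line $\Im(w)=2\pi c_n$. That line is mapped by $f$ into $\R$, so the squares cover $f^n(\La^*)$.

Let $\mathcal Q_n$ be the family of those squares which contain a point $w$ with
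\begin{equation}\label{eq:selected}
|g_n'(w)|\leqslant\frac1{\max\{n^p,|w|\}}.
\end{equation}
If $z\in\La^*$, then $g_n'(f^n(z))=1/(f^n)'(z)$. By Lemma~\ref{lem:growth}, the point $w=f^n(z)$ satisfies \eqref{eq:selected} for infinitely many $n$. Consequently, for every $N\geqslant2$,
\begin{equation}\label{eq:cover}
\La^*\subseteq\bigcup_{n\geqslant N}\ \bigcup_{Q\in\mathcal Q_n}g_n(Q).
\end{equation}

\subsection{Estimates on the covering}

Let $Q\in\mathcal Q_n$ have parameters $\ell,m$ and centre $a$. Whatever the value of $c_n$, we have $|\Im(a)|\geqslant\frac32\ell$, so $g_n$ is univalent on $B(a,\frac32\ell)$. Moreover $Q\subseteq B(a,\frac34\ell)$. Take $w\in Q$ satisfying \eqref{eq:selected}. Since $Q$ is convex and $|w|\geqslant m\ell$, Theorem~\ref{thm:Koebe} gives
\[\diam g_n(Q)\leqslant81\sqrt2\,\ell\,|g_n'(w)|\leqslant\frac{115}{\max\{T,m\}},\qquad\text{where }T=\frac{n^p}{\ell}\geqslant1.\]
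For fixed $n$ and $\ell$,
\[\sum_{m=0}^\infty\frac1{\max\{T,m\}^{1+\delta}}\leqslant\frac1{T^{1+\delta}}+\int_0^\infty\frac{dt}{\max\{T,t\}^{1+\delta}}\leqslant\frac3{\delta\,T^{\delta}}=\frac{3\,\ell^\delta}{\delta\,n^2}.\]
The numbers $\ell^\delta$ form a convergent geometric series. Hence there is a constant $C_\delta$, depending only on $\delta$, such that
\[\sum_{n\geqslant N}\ \sum_{Q\in\mathcal Q_n}\bigl(\diam g_n(Q)\bigr)^{1+\delta}\leqslant C_\delta\sum_{n\geqslant N}\frac1{n^2}\longrightarrow0\qquad\text{as }N\to\infty.\]
By \eqref{eq:cover}, the $(1+\delta)$-dimensional Hausdorff measure of $\La^*$ is zero. As $\delta\in(0,1)$ was arbitrary, $\dim_H(\La^*)\leqslant1$, and Theorem~\ref{thm:main} is proved.\qed

\begin{rem}\label{rem:lambda}
Theorem~\ref{thm:main} also holds for $f(z)=\lambda e^z$ with $\lambda>\frac1e$. Choose $\eta\in(0,1)$ with $\kappa=\ln(e\lambda\cos\eta)>0$, and call $n$ low when $|y_n|\leqslant\eta$. The three recursions in the proof of Lemma~\ref{lem:growth} now have $\lambda e^{x_n}$ in place of $e^{x_n}$, and \eqref{eq:product} is unchanged. At low times
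\[x_{n+1}>0,\qquad x_{n+1}\geqslant x_n+\kappa,\qquad|y_{n+1}|\geqslant(\lambda\cos\eta)\,e^{x_n}|y_n|,\]
while \eqref{eq:high} becomes $D_{n_k}\geqslant\eta\,(\eta/\sin\eta)^{k-1}\geqslant\eta$. Thus \eqref{eq:claim} follows from \eqref{eq:contrary} as before, with different constants, and we obtain $D_n\geqslant\eta\max\{n^p,|z_n|\}$ for infinitely many $n$. In the covering argument take $L_k(w)=\Log(w/\lambda)+2\pi ik$, and divide the right-hand side of \eqref{eq:selected} and the constant $115$ by $\eta$.

No other positive $\lambda$ is possible: for $0<\lambda\leqslant\frac1e$ the unit disk is mapped into itself, so it lies in $\Lambda_{000\ldots}$.
\end{rem}

\end{document}
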